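\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Clock Behavior Without Analyticity]
{Clock Behavior Without Analyticity\\ for the Zeros of OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive $C^\infty$ weight on the unit circle that is not real analytic, we prove that along a subsequence all but $o(n)$ of the zeros of the $n$th orthogonal polynomial are asymptotically equally spaced. Smoothness may fail on a closed null set, and there is a parallel result for exponentially decaying Verblunsky coefficients. The conclusion also holds for almost every choice of signs in a square summable sequence of coefficients that does not decay exponentially. For each finite $k$, it is false for some $C^k$ weight.
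\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mu$ be a probability measure on $\partial\bbD$ with infinite support. Its monic orthogonal polynomials (OPUC) obey
\begin{equation}\label{1.1}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_n^*(z)=z^n\,\overline{\Phi_n(1/\bar z)},
\end{equation}
and every sequence of Verblunsky coefficients $\alpha_n\in\bbD$ occurs; see \cite{OPUC}. Put
\begin{equation}\label{1.2}
b=\limsup_{n\to\infty}\,\abs{\alpha_n}^{1/n},\qquad \xi_n=b^{-n}\alpha_n .
\end{equation}
We assume throughout that $b>0$. The background to this paper is as follows.
\begin{itemize}
\item[(a)] $b<1$ if and only if $\mu$ is given by a positive real analytic weight (Nevai--Totik \cite{NT}).
\item[(b)] If $\alpha_n\to0$, the zeros of $\Phi_n$ become uniformly distributed on $\abs z=b$ along a subsequence (Mhaskar--Saff \cite{MS}).
\item[(c)] If $b<1$ and $\xi_n$ is a finite sum of unimodular exponentials plus an exponentially small error, the zeros near $\abs z=b$ are equally spaced, apart from finitely many gaps (Simon \cite{S1,S2}). This is called clock behavior. Mart\'{\i}nez-Finkelshtein, McLaughlin, and Saff \cite{MMS1,MMS2} obtained such results for analytic weights with polar or algebraic singularities, and periodic coefficients are treated in \cite{S3}.
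\end{itemize}

Statement (b) needs no regularity, but it does not see individual zeros. The results in (c) do, but they rest on analytic continuation around finitely many singular points. The general clock theorems based on the Christoffel--Darboux kernel, such as \cite{ELS}, concern zeros lying on the support of the measure. Our question is whether the zeros in (b) form a clock when there is no continuation to work with.

Let $P\not\equiv0$ be a polynomial of degree at most $n$. Call $P$ an \emph{$\veps$-clock} (of order $n$) if its nonzero zeros can be listed by increasing argument, $z_1,z_2,\dots$, so that
\begin{equation}\label{1.3}
\Bigl|\,n\log\frac{z_{j+1}}{z_j}-2\pi i\,\Bigr|\le\veps
\end{equation}
for at least $(1-\veps)n$ values of $j$. We say there is \emph{clock behavior along} an infinite set $\calN$ if, for each $\veps>0$, $\Phi_n$ is an $\veps$-clock for all large $n\in\calN$. Then all but $o(n)$ pairs of neighbors differ by $2\pi/n+o(1/n)$ in argument and by $o(1/n)$ in modulus.

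Call $\mu$ \emph{essentially smooth} if there is an open set $U\subset\partial\bbD$ of full Lebesgue measure such that one of the following holds:
\begin{itemize}
\item $b=1$, and on $U$ we have $d\mu=w\,\frac{d\theta}{2\pi}$ with $w$ positive and $C^\infty$;
\item $b<1$, $\xi_n$ grows at most like a power of $n$, and the distribution $\sum\xi_ne^{in\theta}$ is $C^\infty$ on $U$.
\end{itemize}

\begin{theorem}\label{T1.1}
Let $\mu$ be essentially smooth. Then
\begin{itemize}
\item[(i)] There is clock behavior along some subsequence.
\item[(ii)] There is clock behavior along every $\calN$ for which, with some fixed $L$ and $\kappa$,
\begin{equation}\label{1.4}
\max_{0\le i\le L}\,\abs{\xi_{n+i}}\ge n^{-\kappa}\qquad(n\in\calN).
\end{equation}
\end{itemize}
In particular, every positive $C^\infty$ weight that is not real analytic has clock behavior along a subsequence.
\end{theorem}

{\it Remarks.} 1. The weight may be nowhere analytic. If $b<1$, the function $\sum\alpha_nz^n$ may have a natural boundary.

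2. A subsequence is needed, as in (b): if $\alpha_k=0$ for $n/2\le k<n$, then about half of the zeros of $\Phi_n$ are at the origin.

3. Let $b<1$ and $\xi_n=\sum_\ell C_\ell e^{in\theta_\ell}$, where $\sum\abs{C_\ell}<\infty$ and the closure of $\{e^{i\theta_\ell}\}$ is a null set. By almost periodicity, (ii) applies to the full sequence, with no Diophantine condition. For finite sums, \cite{S2} gives more, since it also locates the exceptional zeros.

\smallskip
Without any smoothness, clock behavior is still typical.

\begin{theorem}\label{T1.2}
Suppose $\sum\abs{\xi_n}^2<\infty$, and let $\omega_n$ be independent fair signs. There is a nonrandom $\calN$ such that, almost surely, the OPUC with Verblunsky coefficients $\omega_n\alpha_n$ have clock behavior along $\calN$.
\end{theorem}

For $b=1$, the hypothesis is exactly Szeg\H{o}'s condition. The next result shows that one can neither replace $C^\infty$ by $C^k$ in Theorem~\ref{T1.1} nor drop the random signs in Theorem~\ref{T1.2}.

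\begin{theorem}\label{T1.3}
For every $b\in(0,1]$ and $\rho\ge2$, there are $\veps>0$ and Verblunsky coefficients obeying \eqref{1.2} and $\xi_n=O(n^{-\rho})$ such that only finitely many $\Phi_n$ are $\veps$-clocks. In particular, for each $k$, some positive $C^k$ weight with $b=1$ has clock behavior along no subsequence.
\end{theorem}

In \cite{S2}, the clock arises from two competing terms, one of which carries a factor $z^n$, and both are computed explicitly. We keep this picture, but in our setting the terms have no limits and may have many zeros near the critical circle. What replaces the explicit formulas is a theorem about arbitrary polynomials: if the coefficients in all but the first and last $o(n)$ places are negligible, then the zeros form a clock. Its proof uses the weak type estimate for Cauchy integrals on Lipschitz graphs.

That theorem is proven in Section~\ref{s2}. Sections~\ref{s3} and \ref{s4} prove Theorem~\ref{T1.1}, treating rapid decay and \eqref{1.4}, respectively. Section~\ref{s5} is on random signs, and Section~\ref{s6} contains the counterexample. Section~\ref{s7} relates the results to sections of power series and to earlier work on random coefficients.

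\section{Polynomials With a Long Gap}\label{s2}

\begin{theorem}\label{T2.1}
For each $\veps>0$, there is $\delta>0$ with the following property. Let $n\ge1/\delta$ and $(1-\delta)n\le m\le n$, and let
\begin{equation}\label{2.1}
P=A+z^mB+E,
\end{equation}
where $A\not\equiv0$, $B\not\equiv0$, and $E$ are polynomials of degrees at most $\delta n$, $n-m$, and $n$. Suppose there is $r>0$ such that
\begin{equation}\label{2.2}
\log\Bigl|\frac AE\Bigr|\ge\frac1\delta\biggl(1+\biggl|\log\Bigl|\frac{z^mB}{A}\Bigr|\biggr|\biggr)
\end{equation}
at $z=re^{i\theta}$, for all $\theta$ outside a set of measure at most $\delta$. Then $P$ is an $\veps$-clock.
\end{theorem}

{\it Remarks.} 1. If $E\equiv0$, then \eqref{2.2} is vacuous, and nothing is assumed about the coefficients of $A$ and $B$.

2. Equidistribution of the arguments of the zeros is classical under hypotheses on the size of the coefficients \cite{ET} or on gaps \cite{Hay}. The point here is the conclusion at the scale of the spacing.

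\smallskip
We need $A$ and $B$ to vary slowly on most of the curve $\abs{z^mB}=\abs A$, which itself depends on $A$ and $B$. We use the following theorem of Mattila and Melnikov \cite{MM}, based on Calder\'on's theorem. If $\Gamma$ is the graph of a function with Lipschitz constant at most $1$, and $\nu$ is a finite measure on $\bbC$, then
\begin{equation}\label{2.3}
\text{length}\,\biggl\{w\in\Gamma\biggm|\sup_{s>0}\,\biggl|\int_{\abs{t-w}>s}\frac{d\nu(t)}{w-t}\biggr|>\lambda\biggr\}\le\frac{C\norm\nu}{\lambda},
\end{equation}
where $C$ is an absolute constant.

For a polynomial $Q$, write $Q[w]=Q(e^w)$. Call $w\in\bbC$ a \emph{$\lambda$-point} of $Q$ if $Q[w]\ne0$ and
\begin{equation}\label{2.4}
\abs{Q[w']}\le\abs{Q[w]}\,e^{\lambda\abs{w'-w}}\qquad\text{for all }w'\in\bbC .
\end{equation}

\begin{proposition}\label{P2.2}
Let $Q\not\equiv0$ have degree at most $d$, and let $\psi$ be a real function with Lipschitz constant at most $1$. Then $\psi(\theta)+i\theta$ is a $\lambda$-point of $Q$ for all $\theta\in[0,2\pi)$ outside a set of measure at most $Cd/\lambda$, with $C$ absolute.
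\end{proposition}

\begin{proof}
Let $\nu$ count the zeros of $Q[\,\cdot\,]$ with imaginary part in $[-2\pi,4\pi)$, so $\norm\nu\le3d$. Put $V(w)=\int\log\abs{w-t}\,d\nu(t)$. The function
\[
\frac{e^\zeta}{e^\zeta-1}-\frac1\zeta-\frac1{\zeta-2\pi i}-\frac1{\zeta+2\pi i}
\]
is bounded on $\abs{\operatorname{Im}\zeta}\le3\pi$. Hence $\log\abs{Q[w]}-V(w)$ is $C_0d$-Lipschitz on the strip $-\pi\le\operatorname{Im}w\le3\pi$, with $C_0$ absolute. We may suppose $\lambda\ge2C_0d$, since the claim is otherwise trivial.

Let $\lambda'=\lambda/8$ and $w=\psi(\theta)+i\theta$. By \eqref{2.3} and the Vitali covering lemma, outside a set of $\theta$ of measure $Cd/\lambda$ we have, for all $s>0$,
\[
\biggl|\int_{\abs{t-w}>s}\frac{d\nu(t)}{w-t}\biggr|\le\lambda',\qquad\nu(\{\abs{t-w}\le s\})\le\lambda's .
\]
Fix such a $w$, let $w'\neq w$, and take $s=\abs{w'-w}$. Since $\log\abs{1+\zeta}\le\operatorname{Re}\zeta+\frac12\abs\zeta^2$,
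\begin{align*}
V(w')-V(w)&\le s\lambda'+\frac{s^2}2\int_{\abs{t-w}>s}\frac{d\nu(t)}{\abs{w-t}^2}
+\int_{\abs{t-w}\le s}\log\frac{2s}{\abs{w-t}}\,d\nu(t)\\
&\le s\lambda'+s\lambda'+2s\lambda'=\tfrac12\lambda s .
\end{align*}
This proves \eqref{2.4} when $\abs{\operatorname{Im}(w'-w)}\le\pi$. Periodicity gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Put $\gamma=\delta^{1/2}$, which we take small.

{\it Step 1.} Let $G$ be the set of points that are $\gamma n$-points of both $A$ and $B$. It is nonempty by Proposition~\ref{P2.2}. Applying \eqref{2.4} in both directions shows that $v(w)=\log\abs{B[w]/A[w]}$ is $2\gamma n$-Lipschitz on $G$. Extend it to a $2\gamma n$-Lipschitz function on $\bbC$ by
\[
\tilde v(w)=\inf_{w'\in G}\,\bigl(v(w')+2\gamma n\abs{w-w'}\bigr).
\]
(This is the device of Lipschitz truncation; compare \cite{AF}.) The function $x\mapsto mx+\tilde v(x+i\theta)$ increases at a rate of at least $n/2$. So it has a unique zero $\psi(\theta)$, and $\psi$ has Lipschitz constant at most $4\gamma\le1$.

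{\it Step 2.} Write $w=\psi(\theta)+i\theta$ and $w_0=\log r+i\theta$. Let $\Theta$ be the set of $\theta\in[0,2\pi)$ such that \eqref{2.2} holds, $w$ and $w_0$ lie in $G$, and (if $E\not\equiv0$) $w_0$ is an $(n/\gamma)$-point of $E$. Proposition~\ref{P2.2}, applied to $\psi$ and to the constant function $\log r$, shows that the complement of $\Theta$ has measure at most $C\gamma$.

Let $\theta\in\Theta$. Since $\tilde v=v$ at $w$, we have
\begin{equation}\label{2.5}
\abs{e^{mw}B[w]}=\abs{A[w]}.
\end{equation}
Since $\tilde v=v$ at $w_0$, we also have $\abs{w-w_0}\le2D/n$, where $D=\abs{m\log r+v(w_0)}$. By \eqref{2.2} and \eqref{2.4},
\[
\biggl|\frac{E[w+\zeta/n]}{A[w]}\biggr|
\le\exp\Bigl(-\frac{1+D}{\gamma^2}+\frac{2D+\abs\zeta}{\gamma}+2\gamma D\Bigr)
\le\exp\Bigl(-\frac1{\gamma^2}+\frac{\abs\zeta}\gamma\Bigr).
\]
The entire function $A[w+\zeta/n]/A[w]$ equals $1$ at $\zeta=0$ and is bounded by $e^{\gamma\abs\zeta}$. By Cauchy's estimates, it tends to $1$ locally uniformly as $\gamma\to0$. The same holds for $B$. With \eqref{2.5}, we get
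\begin{equation}\label{2.6}
\frac{P[w+\zeta/n]}{A[w]}=1-e^{\zeta-i\phi}+o(1)\qquad(\delta\to0)
\end{equation}
for some $\phi\in[-\pi,\pi]$. The error is uniform for $\zeta$ in compact sets and does not depend on $P$, $n$, or $\theta\in\Theta$.

{\it Step 3.} We may suppose $\veps<1$. Fix an integer $L$. By \eqref{2.6} and Rouch\'e's theorem, if $\delta$ is small, each $\theta\in\Theta$ gives a string of $2L+1$ zeros
\[
\exp(w+\zeta_p/n),\qquad\abs{\zeta_p-i(\phi+2\pi p)}<\veps/2,\qquad\abs p\le L .
\]
Their arguments are less than $2\pi(L+1)/n$ from $\theta$. Take $K=\lfloor n/(2L+2)\rfloor$ angles at consecutive distances $4\pi(L+1)/n$. Averaging over rotations, we can arrange that $K'\ge(1-C\gamma)K$ of them lie in $\Theta$.

The corresponding strings lie in disjoint sectors and contain $2LK'$ pairs obeying \eqref{1.3}. When all the zeros are listed by argument, each of the at most $n-(2L+1)K'$ other zeros separates at most one such pair, and one more pair may be lost at argument $0$. At least $(4L+1)K'-n-1$ pairs remain. This exceeds $(1-\veps)n$ if we first take $L$ large and then $\delta$ small.
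\end{proof}

To verify \eqref{2.2}, we will use the following form of Jensen's inequality. If $g$ is analytic in $\bbD$, $\abs g\le e^\Lambda$, and $\max_{\abs z\le1/2}\abs{g(z)}\ge e^{-\Lambda}$, then
\begin{equation}\label{2.7}
\int\bigl|\log\abs{g(e^{i\theta})}\bigr|\,\frac{d\theta}{2\pi}\le7\Lambda .
\end{equation}
Indeed, $\Lambda-\log\abs g$ is nonnegative and dominates the Poisson integral of its boundary values, and the Poisson kernel is at least $1/3$ when $\abs z\le1/2$.

\begin{corollary}\label{C2.3}
Given $\veps$ and $C_0>0$, there are $\delta$ and $M$ such that the following holds for large $n$. If $P=\sum_{j=0}^nc_jz^j$ and, for some $r>0$,
\[
\abs{c_0}=\abs{c_n}r^n=1,\qquad\max_j\,\abs{c_j}r^j\le n^{C_0},\qquad
\max_{\delta n<j<(1-\delta)n}\abs{c_j}r^j\le n^{-M},
\]
then $P$ is an $\veps$-clock.
\end{corollary}

\begin{proof}
We may take $r=1$. With $\delta$ from Theorem~\ref{T2.1}, let $A$ consist of the terms with $j\le\delta n$ and $z^mB$ of those with $j\ge(1-\delta)n$. Apply \eqref{2.7} to $A$ and to the reversal of $B$. By Chebyshev's inequality, $\log\abs A$ and $\log\abs B$ are $O(\log n)$ off a set of measure $\delta$, with a constant depending only on $\delta$ and $C_0$. Since $\abs E\le n^{1-M}$, \eqref{2.2} holds if $M$ is large.
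\end{proof}

\section{Zeros When $\xi_n$ Decays Rapidly}\label{s3}

It is convenient to reflect the zeros and rescale. Define
\[
a_k=b^{-k}\alpha_{k-1},\qquad P_k(u)=\Phi_k^*(u/b),\qquad Y_k(u)=(b/u)^k\,\Phi_k(u/b).
\]
Then $\limsup\abs{a_k}^{1/k}=1$ and $P_0=Y_0=1$. With $t_k=b^{2k}$, \eqref{1.1} becomes
\begin{equation}\label{3.1}
P_k=P_{k-1}-a_ku^kY_{k-1},\qquad Y_k=Y_{k-1}-t_k\bar a_ku^{-k}P_{k-1}.
\end{equation}
Here $P_k$ is a polynomial in $u$ and $Y_k$ is a polynomial in $1/u$, both of degree at most $k$ and with constant term $1$. Condition \eqref{1.3} is invariant under $z\mapsto b/\bar z$, so $\Phi_n$ is an $\veps$-clock if and only if $P_n$ is.

\begin{theorem}\label{T3.1}
For each $\veps>0$, there is $N$ such that, if $\xi_n=o(n^{-N})$, then infinitely many $\Phi_n$ are $\veps$-clocks.
\end{theorem}

\begin{proof}
Take $\delta$ and $M$ from Corollary~\ref{C2.3} with $C_0=2$, and let $N=4(M+2)/\delta$. We choose $n$ in the manner of a P\'olya peak. Put
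\[
h(k)=-\log\abs{a_k}-N\log k\in(-\infty,\infty].
\]
There is $k_0\ge3$ with $h(k)>0$ for $k\ge k_0$, and $\liminf h(k)/k=0$. Hence there are infinitely many $n$ with
\[
h(n)/n\le h(k)/k\qquad(k_0\le k\le n),
\]
and $h(n)/n\to0$ along them. For such $n$, define $y$ by $\abs{a_n}e^{ny}=1$. Then $y>0$ and $y\to0$. Put $\eta_k=\abs{a_k}e^{ky}$. We have
\[
\log\eta_k\le N\Bigl(\frac kn\log n-\log k\Bigr)\le0\qquad(k_0\le k\le n).
\]
So, for large $n$,
\begin{equation}\label{3.2}
\eta_k\le C\quad(k\le n),\qquad
\eta_k\le n^{-N\delta/4}=n^{-M-2}\quad(\delta n\le k\le(1-\tfrac\delta2)n).
\end{equation}

Write $P_n=\sum c_ju^j$, so $c_0=1$ and $c_n=-a_n$. By \eqref{3.1}, the coefficients of every $Y_k$ are bounded by $C_1=\prod(1+\abs{a_k})$. Since $u^kY_{k-1}$ has degree $k$, for $j\ge1$,
\[
\abs{c_j}e^{jy}\le C_1\sum_{k=j}^n\eta_k\,e^{-(k-j)y}.
\]
This is at most $n^2$ for large $n$. Now let $\delta n<j<(1-\delta)n$. The terms with $k\le(1-\frac\delta2)n$ are small by \eqref{3.2}. In the others,
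\[
e^{-(k-j)y}\le\abs{a_n}^{\delta/2}\le n^{-M-2}.
\]
Thus $\abs{c_j}e^{jy}\le n^{-M}$, and Corollary~\ref{C2.3} applies with $r=e^y$.
\end{proof}

{\it Remark.} Suppose $\abs{\xi_n}=\exp(-n^\gamma+O(\log n))$ with $0<\gamma<1$. Then $\log\eta_k=kn^{\gamma-1}-k^\gamma+O(\log n)$ for every $n$. The same estimates, with a larger $C_0$, give clock behavior along the full sequence, whatever the phases of the $\alpha_n$.

\section{Zeros When $\xi_n$ Is Not Too Small}\label{s4}

Throughout this section, $\mu$ is essentially smooth and $n\to\infty$ through a set on which \eqref{1.4} holds. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-M})$ for every $M$.

Fix $\veps$, take $\delta$ from Theorem~\ref{T2.1}, and choose a compact $K\subset U$ whose complement has measure less than $\delta/2$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Condition \eqref{2.2} holds with $r=1$ for large $n$ once we have, for some constant $C_2$,
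\begin{equation}\label{4.1}
\begin{gathered}
E=O(n^{-\infty})\ \text{ uniformly on }K,\\
n^{-C_2}\le\abs A,\abs B\le n^{C_2}\ \text{ on $K$, outside a set of measure }\delta/2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{P4.1}
If $b<1$, then $\Phi_n$ is an $\veps$-clock for large $n$.
\end{proposition}

\begin{proof}
Let $d=\lfloor\sqrt n\rfloor$, and work on $\abs u=1$. The $\Phi_k^*$ are uniformly bounded on $\partial\bbD$, so $\abs{P_k}\le Cb^{-k}$. By \eqref{3.1}, $\abs{Y_k-Y_{k-1}}\le Cb^k\abs{a_k}$. Thus the $Y_k$ are uniformly bounded, $\abs{P_d}\le n^C$, and
\begin{equation}\label{4.2}
P_n=P_d-Y_d\sum_{d<k\le n}a_ku^k+O(n^{-\infty}).
\end{equation}

Suppose $\sigma_n(k)$ is supported in $d\le k\le2n$ and, for each $p\ge 0$, has $p$th differences $O(d^{-p})$. We claim that
\begin{equation}\label{4.3}
\sum_k\sigma_n(k)a_ku^k=O(n^{-\infty})\qquad\text{uniformly on }K.
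\end{equation}
The sum is the convolution of the distribution $S=\sum a_ke^{ik\theta}$ with the kernel $\sum\sigma_n(k)e^{ik\theta}$. The smooth function $\chi S$ has Fourier coefficients $O(n^{-\infty})$ for $k\ge d$. The distribution $(1-\chi)S$ has finite order and vanishes near $K$. Summation by parts shows that each derivative of the kernel is $O(n^{-\infty})$ away from $\theta=0$. This proves \eqref{4.3}.

Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Define
\[
T_-=\sum_{k\le n}\Bigl(1-\eta\Bigl(\frac{n-k}d\Bigr)\Bigr)a_ku^k,\qquad
T_+=\sum_{k>n}\Bigl(1-\eta\Bigl(\frac{k-n}d\Bigr)\Bigr)a_ku^k .
\]
With $m=n-3d$, put
\[
A=P_d-Y_d\sum_{k>d}\bigl(1-\eta(k/d)\bigr)a_ku^k,\qquad u^mB=-Y_dT_- ,
\]
and $E=P_n-A-u^mB$. These are polynomials with the degrees required in Theorem~\ref{T2.1}. By \eqref{4.2}, and \eqref{4.3} with $\sigma_n(k)=\eta(k/d)\,\eta((n-k)/d)$, we have $E=O(n^{-\infty})$ on $K$. A second use of \eqref{4.3} gives $T_-=-T_++O(n^{-\infty})$ on $K$.

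The polynomials $A(u)$, $Y_d(1/u)$, and $u^{-n-1}T_+(u)$ are bounded by $n^C$. The first two equal $1$ at $u=0$. The third begins with the coefficients $\xi_n/b,\dots,\xi_{n+L}/b$, so by \eqref{1.4} its maximum on $\abs u=\frac12$ is at least $2^{-L}n^{-\kappa}$. Now \eqref{2.7} and Chebyshev's inequality give \eqref{4.1}.
\end{proof}

For $b=1$, we use the fact that $\varphi_n\mu$ has a gap in its spectrum, where $\varphi_n$ is the orthonormal polynomial. Put $\nu=\varphi_n\mu$ and $\hat\nu(k)=\int z^{-k}\,d\nu$. Then $\norm\nu\le1$, and $\hat\nu(k)=0$ for $0\le k<n$. The functions
\[
\beta_n(z)=\sum_{k<0}\hat\nu(k)z^k\quad(\abs z>1),\qquad
\tau_n(z)=\sum_{k\ge n}\hat\nu(k)z^k\quad(\abs z<1)
\]
are Cauchy integrals, so they have boundary values almost everywhere. Let $f_n$ be the $n$th Schur iterate of the Schur function of $\mu$. By Geronimus' theorem \cite{OPUC}, $\abs{f_n}\le1$ in $\bbD$, $f_n(0)=\alpha_n$, and
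\begin{equation}\label{4.4}
zf_{n+1}=\frac{f_n-\alpha_n}{1-\bar\alpha_nf_n}.
\end{equation}
The following is a standard property of the Weyl solution.

\begin{proposition}\label{P4.2}
Almost everywhere on $\partial\bbD$, $\abs{\tau_n}\ge\sqrt w$ and $\abs{\beta_n}=\abs{f_n}\abs{\tau_n}$.
\end{proposition}

\begin{proof}
Let $s_n(z)=z^n\,\overline{\beta_n(1/\bar z)}$, which is the part of the Fourier series of $\varphi_n^*\mu$ with positive frequencies. Put $\rho_n=(1-\abs{\alpha_n}^2)^{1/2}$. Taking positive frequencies in the recursions for $\varphi_n\mu$ and $\varphi_n^*\mu$ gives
\[
\rho_n\tau_{n+1}=z\tau_n-\bar\alpha_ns_n,\qquad\rho_ns_{n+1}=s_n-\alpha_nz\tau_n .
\]
Also $\tau_0=\frac12(F+1)$ and $s_0=\frac12(F-1)$, where $F$ is the Carath\'eodory function of $\mu$. Thus $s_0=zf_0\tau_0$, and induction with \eqref{4.4} gives $s_n=zf_n\tau_n$. On $\partial\bbD$, the recursion preserves $\abs{\tau_n}^2-\abs{s_n}^2$, which therefore equals $\operatorname{Re}F=w$.
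\end{proof}

\begin{proposition}\label{P4.3}
If $b=1$, then $\Phi_n$ is a $2\veps$-clock for large $n$.
\end{proposition}

\begin{proof}
Since $w>0$ a.e., Rakhmanov's theorem \cite{OPUC} gives $\alpha_n\to0$. Hence $\log\norm{\varphi_n}_\infty=o(n)$, the norm being taken on $\partial\bbD$. Choose integers $d\ge\sqrt n$ with $d=o(n)$ and $\log\norm{\varphi_n}_\infty=o(d)$.

Convolve the indicator function of a small neighborhood of $K$ with the normalized kernel $c_d\cos^{2d}(\theta/2)$. The result is a trigonometric polynomial $Q$ of degree at most $d$, with $0\le Q\le1$, such that $Q\to1$ uniformly on $K$ and $Q\le Ce^{-cd}$ where $\chi\ne1$. Thus $Q\varphi_n=Q\chi\varphi_n+O(n^{-\infty})$ on $\partial\bbD$.

The function $h=\chi/w$, extended by zero, is smooth, and $\chi\varphi_n\frac{d\theta}{2\pi}=h\nu$. Let $h_d$ be its $d$th Fourier partial sum and $g=Qh_d$. Then $g$ is uniformly bounded, $\abs g\ge c>0$ on $K$ for large $n$, and
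\begin{equation}\label{4.5}
Q\varphi_n\,\frac{d\theta}{2\pi}=g\nu+\sigma,\qquad\norm\sigma=O(n^{-\infty}).
\end{equation}
Write $Q\varphi_n=A_0+E_0+B_0$, where the three terms have frequencies in $[-d,2d)$, $[2d,n-2d)$, and $[n-2d,n+d]$. Since $g$ has degree at most $2d$, the measure $g\nu$ has no frequencies in the middle range. So \eqref{4.5} gives
\[
E_0=O(n^{-\infty}),\qquad\abs{A_0},\abs{B_0}\le Cn\qquad\text{on }\partial\bbD .
\]

Now split the Fourier series of both sides of \eqref{4.5} at frequency $n/2$, and take boundary values. The two parts of $g\nu$ are $g\beta_n$ and $g\tau_n$. By Kolmogorov's weak type inequality, both parts of $\sigma$ are $O(n^{-\infty})$ outside a set of measure $o(1)$. Hence, outside such a set,
\begin{equation}\label{4.6}
A_0=g\beta_n+O(n^{-\infty}),\qquad B_0=g\tau_n+O(n^{-\infty}).
\end{equation}

Let $M_k=\max_{\abs z=1/2}\abs{f_k}\ge\abs{\alpha_k}$. If $\abs{\alpha_k}\le\frac12$, then \eqref{4.4} gives $M_{k+1}\le8M_k$. So \eqref{1.4} implies $M_n\ge8^{-L}n^{-\kappa}$. By \eqref{2.7}, $\abs{f_n}\ge n^{-C}$ outside a set of measure $\delta/4$. Together with \eqref{4.6} and Proposition~\ref{P4.2}, this proves \eqref{4.1} for the decomposition
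\[
z^dQ\varphi_n=z^dA_0+z^dB_0+z^dE_0,\qquad m=n-d .
\]
By Theorem~\ref{T2.1}, $z^dQ\varphi_n$ is an $\veps$-clock of order $n+2d$. Deleting the at most $2d$ zeros of $z^dQ$ destroys at most $4d=o(n)$ pairs, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Part (ii) follows from Propositions~\ref{P4.1} and \ref{P4.3}. If $\abs{\xi_n}\ge n^{-\kappa}$ infinitely often for some $\kappa$, then (ii) implies (i). Otherwise $\xi_n=O(n^{-\infty})$, and (i) follows from Theorem~\ref{T3.1} applied to a sequence of $\veps$'s tending to $0$. The last assertion uses fact (a) of Section~\ref{s1}.
\end{proof}

\section{Zeros With Random Signs}\label{s5}

We first select the degree $n$ and the radius $e^y$.

\begin{proposition}\label{P5.1}
Suppose $\sum\abs{a_k}^2<\infty$ and $\limsup\abs{a_k}^{1/k}=1$. Let $1<q\le2$. There is a sequence of triples $(n',n,y)$, with $n\to\infty$, $n'/n\to q^{-2}$, and $y>0$, along which
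\begin{equation}\label{5.1}
\sum_{k\le n'}\abs{a_k}^2(e^{2ky}-1)\to0,\qquad1\le\sum_{n'<k\le n}\abs{a_k}^2e^{2ky}\le4 .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
V_j(y)=\sum_{q^{j-1}<k\le q^j}\abs{a_k}^2e^{2ky}.
\]
For small $h>0$, let $J$ be the least $j$ with $q^jh\ge1$ and $V_j(h)\ge1/(q^jh)$. It exists because $\sum_jV_j(h)=\infty$. Let $T=q^Jh$. Since $1/T\le V_J(h)\le e^{2T}V_J(0)$ and $V_J(0)\to0$, we have $T\to\infty$ as $h\to0$.

Define $y>0$ by $V_J(y)=1$. Then
\[
y\le h+\frac{\log T}{2q^{J-1}}\le2h .
\]
Let $j<J$ and $s=q^jh\ge1$, and put $t=q^{j+1-J}\le1$, so that $T=qs/t$. By the minimality of $J$,
\[
V_j(y)\le s^{-1}T^t=s^{t-1}(q/t)^t\le3s^{t-1}.
\]
Take $n=\lfloor q^J\rfloor$ and $n'=\lfloor q^{J-2}\rfloor$. The case $j=J-1$ gives the second assertion of \eqref{5.1}.

For $j\le J-2$, we have $t\le1/q$. So, for any $s_0\ge1$, the blocks with $s>s_0$ contribute $O(s_0^{1/q-1})$ to the first sum in \eqref{5.1}, uniformly in $h$. In the remaining blocks, $2ky\le4s_0$ and $y\to0$, so their contribution tends to $0$ by dominated convergence. Let $s_0\to\infty$.
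\end{proof}

We also need a theorem of Nazarov, Nishry, and Sodin \cite{NNS}: if the $\omega_k$ are independent fair signs and $\sum\abs{c_k}^2=1$, then
\begin{equation}\label{5.2}
\bbE\int\Bigl|\log\Bigl|\sum_k\omega_kc_ke^{ik\theta}\Bigr|\Bigr|\,\frac{d\theta}{2\pi}\le C
\end{equation}
with an absolute constant.

\begin{proof}[Proof of Theorem~\ref{T1.2}]
We absorb the signs into the $a_k$, whose moduli are nonrandom. Fix $\veps$, take $\delta$ from Theorem~\ref{T2.1}, and choose $q$ with $q^{-2}>1-\delta/2$. Let $(n',n,y)$ be as in Proposition~\ref{P5.1}, and let $d=\lfloor\sqrt n\rfloor$.

Fix $u$ with $\abs u=e^y$. By \eqref{3.1}, $P_k(u)$ and $Y_k(u)$ are martingales. Orthogonality of their increments and induction give, for $k\le n$,
\[
\max\bigl(\bbE\abs{P_k}^2,\bbE\abs{Y_k}^2\bigr)\le\prod_{j\le n}\bigl(1+\abs{a_j}^2e^{2jy}\bigr)\le C .
\]
It follows that $\bbE\abs{Y_k-Y_d}^2\le C\sum_{j>d}\abs{a_j}^2$ for $d\le k\le n$. With $m=n'+1-d$, write $P_n=A+u^mB+E$, where
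\begin{gather*}
A=P_d,\qquad u^mB=-Y_d\sum_{n'<k\le n}a_ku^k,\\
E=-\sum_{d<k\le n'}a_ku^kY_{k-1}-\sum_{n'<k\le n}a_ku^k(Y_{k-1}-Y_d).
\end{gather*}
The terms of $E$ are orthogonal, so \eqref{5.1} gives
\[
\bbE\abs E^2\le C\sum_{d<k\le n'}\abs{a_k}^2e^{2ky}+C\sum_{j>d}\abs{a_j}^2\to0
\]
uniformly on $\abs u=e^y$.

Since $P_d(0)=Y_d(\infty)=1$, the means of $\log\abs{P_d}$ and $\log\abs{Y_d}$ over this circle are nonnegative. The second moment bound then shows that both are bounded in $L^1$ of the product of the probability measure and $d\theta$. By \eqref{5.1} and \eqref{5.2}, the same is true of $\log\abs{u^mB}$. Hence the product measure of the set where \eqref{2.2} fails tends to $0$. By Theorem~\ref{T2.1}, the probability that $P_n$ is an $\veps$-clock tends to $1$ along our sequence.

We can therefore choose $n_1<n_2<\cdots$ so that $P_{n_j}$ is a $2^{-j}$-clock with probability at least $1-2^{-j}$. The Borel--Cantelli lemma completes the proof.
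\end{proof}

\section{A Counterexample With Finite Smoothness}\label{s6}

The idea is to arrange the $a_k$ in blocks that are active alternately on two disjoint sets of angles. For every $n$, one of these sets still shows the clock created by the previous block, and that clock has the wrong spacing.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Let $q=1+1/(8\rho)$ and $N_j=\lfloor q^j\rfloor$, and let $\ell_j$ be the power of $2$ in $[N_j^{1/2},2N_j^{1/2})$. Let $R_j$ be the Rudin--Shapiro polynomial \cite{Ru} with $\ell_j$ coefficients. These are $\pm1$, and
\begin{equation}\label{6.1}
\abs{R_j(u)}^2+\abs{R_j(-u)}^2=2\ell_j\qquad(\abs u=1).
\end{equation}
Let $\chi_0,\chi_1$ be smooth $\pi$-periodic functions with values in $[0,1]$ and disjoint supports, each equal to $1$ on some interval. Define $\chi_j$ for all $j$ by parity, and put
\[
F_j(u)=\sum_{\abs p\le\ell_j}\hat\chi_j(p)u^p,\qquad W_j=\ell_j^{-1/2}u^{\ell_j}F_jR_j .
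\]
Then $W_j$ has degree less than $3\ell_j$ and coefficients $O(\ell_j^{-1/2})$. For $1\le\abs u\le e^{1/\ell_j}$, with $\theta=\arg u$,
\begin{equation}\label{6.2}
W_j=O(1),\qquad W_j'=O(\ell_j),\qquad F_j=\chi_j(\theta)+O(\abs u-1)+O(\ell_j^{-2}).
\end{equation}
Moving the cutoff of a partial sum of $R_j$ by $p$ places changes it by $O(\abs p)$, and $\sum\abs{p\hat\chi_j(p)}<\infty$. So in the same annulus,
\begin{equation}\label{6.3}
\text{every partial sum of $W_j$ is }O\bigl(\ell_j^{1/2}\abs{F_j(u)}+\ell_j^{-1/2}\bigr).
\end{equation}

Define $a_k$, and thereby $\alpha_{k-1}=b^ka_k$, by
\[
\sum_ka_ku^k=\sum_{j\ge j_0}N_j^{-\rho}u^{N_j}W_j(u).
\]
For large $j_0$, the blocks are disjoint and $a_k=O(k^{-\rho})$. By \eqref{6.1} and \eqref{6.2}, $\max_{\abs u=1}\abs{W_j}\ge\frac12$ for large $j$, so $\limsup\abs{a_k}^{1/k}=1$. Take $j_0$ so large that $\sum\abs{a_k}$ is small. Then \eqref{3.1} shows that $P_k$ and $Y_k$ converge uniformly on $\abs u=1$ to functions $P_\infty$ and $Y_\infty$ within $\frac14$ of $1$. By the maximum principle, $Y_k-Y_\infty=O(k^{1-\rho})$ on $\abs u\ge1$.

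Let $\Delta_i=\sum a_ku^kY_{k-1}$, summed over the $i$th block. Since $\rho\ge2$, for $1\le\abs u\le e^{1/\ell_i}$,
\begin{equation}\label{6.4}
\Delta_i=N_i^{-\rho}u^{N_i}\bigl(W_i(u)Y_\infty(u)+O(N_i^{-3/4})\bigr).
\end{equation}
The same holds for an initial part of the block, with $W_i$ replaced by a partial sum.

Now let $N_{j+1}\le n<N_{j+2}$ and $m=N_j$. Let $\Theta$ be the set of $\theta$ with $\chi_j(\theta)=1$ and $\abs{R_j(e^{i\theta})}^2\ge\ell_j$. By \eqref{6.1}, its measure is bounded below independently of $j$. For $\theta\in\Theta$ and $\abs\zeta\le10$, we evaluate $P_n$ at
\[
u=\exp\Bigl(i\theta+\frac{\rho\log m+\zeta}m\Bigr).
\]
There are three kinds of blocks, and all estimates are uniform in $\theta$ and $\zeta$.
\begin{itemize}
\item[(i)] If $i<j$, then $t=N_i/m\le t_0$ for a fixed $t_0<1$, and
\[
\abs{\Delta_i}\le CN_i^{-\rho}m^{\rho t}=CN_i^{-\rho(1-t)}t^{-\rho t}\le CN_i^{-\rho(1-t_0)}.
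\]
By dominated convergence, $1-\sum_{i<j}\Delta_i(u)=P_\infty(e^{i\theta})+o(1)$.
\item[(ii)] By \eqref{6.2} and \eqref{6.4},
\[
\Delta_j(u)=e^{im\theta+\zeta}\,W_j(e^{i\theta})Y_\infty(e^{i\theta})+o(1),
\]
and $1-o(1)\le\abs{W_j(e^{i\theta})}\le\sqrt2+o(1)$.
\item[(iii)] Since $\chi_{j+1}(\theta)=0$, \eqref{6.2} and \eqref{6.3} show that every partial sum of $W_{j+1}$ is $O(m^{-1/4})$ at $u$. So block $j+1$ contributes $O(m^{\rho(q-1)-1/4})=O(m^{-1/8})$, wherever it is cut off.
\end{itemize}
Thus $P_n(u)=P_\infty(e^{i\theta})(1-e^{\zeta-\zeta_0})+o(1)$, where $\abs{\operatorname{Re}\zeta_0}\le1$ and $-2\pi\le\operatorname{Im}\zeta_0<0$. By Rouch\'e's theorem, $P_n$ has two zeros $u_\theta$ and $u_\theta'$, with arguments within $10/m$ of $\theta$, such that
\[
\arg u_\theta'-\arg u_\theta=\frac{2\pi}n\Bigl(\frac nm+o(1)\Bigr),\qquad q-o(1)\le\frac nm\le q^2+o(1).
\]

Letting $\theta$ run through a maximal $(100/m)$-separated subset of $\Theta$ gives at least $cn$ distinct zeros $u_\theta$. Note that $1<q<q^2<\frac32$. Suppose \eqref{1.3} held, with $\veps$ small depending on $\rho$, for both of the two steps following $u_\theta$ in the list of zeros. Then $\arg u'_\theta$ would lie strictly between the arguments of two neighbors, which is impossible. So, for small $\veps$ and all large $n$, \eqref{1.3} fails for at least $cn/2-2$ indices, and $P_n$ is not an $\veps$-clock.

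Finally, if $b=1$ and $\rho>k+1$, then $\sum n^k\abs{\alpha_n}<\infty$. By Baxter's theorem \cite{OPUC}, $\mu$ is then given by a positive $C^k$ weight.
\end{proof}

{\it Remark.} By fact (b) of Section~\ref{s1}, these zeros do equidistribute along a subsequence. So equidistribution does not imply clock behavior.

\section{Connection to the Results of Jentzsch--Szeg\H{o} and to Random Polynomials}\label{s7}

The Mhaskar--Saff theorem is modeled on the theorem of Jentzsch and Szeg\H{o} \cite{Je,Sz}: the zeros of a subsequence of the sections of a power series equidistribute on the circle of convergence. Our results have a counterpart there.

\begin{theorem}\label{T7.1}
Let $f(u)=1-\sum_{k\ge1}a_ku^k$ have radius of convergence $1$.
\begin{itemize}
\item[(i)] If $f\in C^\infty(\overline\bbD)$, then the sections of $f$ have clock behavior along a subsequence. It is enough that $a_k$ grow at most like a power and that the boundary distribution of $f$ be $C^\infty$ off a closed null set.
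\item[(ii)] If $f\in H^2$, the same conclusion holds for almost every choice of signs of the $a_k$.
\item[(iii)] For each finite $p$, the conclusion fails for some $f\in C^p(\overline\bbD)$.
\end{itemize}
\end{theorem}

\begin{proof}
The sections obey \eqref{3.1} with $t_k=0$, so that $Y_k\equiv1$. The proofs of Theorem~\ref{T3.1}, Proposition~\ref{P4.1}, Theorem~\ref{T1.2}, and Theorem~\ref{T1.3} apply unchanged.
\end{proof}

The closest precedent for (ii) is the work of Kabluchko, Khoruzhenko, and Marynych \cite{KKM}. They consider polynomials whose coefficients are i.i.d.\ variables times a regularly varying sequence. As the index of variation decreases through $-\frac12$, the local limit changes from the zeros of a Gaussian analytic function to a lattice. Thus some condition like square summability is needed in (ii). In Theorems~\ref{T1.2} and \ref{T7.1}(ii), the moduli of the coefficients are otherwise arbitrary.

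For OPUC with random coefficients that do not decay, Davies and Simon \cite{DS} proved Poisson statistics. For paraorthogonal polynomials, whose zeros lie on $\partial\bbD$, Killip and Stoiciu \cite{KS} found a transition from Poisson to clock behavior at the decay rate $n^{-1/2}$. Theorem~\ref{T1.2} establishes the clock phase for the zeros of $\Phi_n$ themselves, under square summability and along a subsequence. Our method does not describe the $o(n)$ exceptional zeros, which in the setting of \cite{S2} include the Nevai--Totik zeros and the zeros inside the critical circle.

\end{document}
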